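\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\HH}{\mathbb H}
\newcommand{\Zb}{\overline{\mathbb Z}}\newcommand{\OO}{\mathcal O}
\newcommand{\cL}{\mathcal L}\newcommand{\cH}{\mathcal H}\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}\newcommand{\fe}{\mathfrak e}\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fP}{\mathfrak P}
\newcommand{\Eh}{\widehat E}\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\Cl}{\mathrm{Cl}}\newcommand{\N}{\mathrm N}
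\newcommand{\Eis}{\mathrm{Eis}}\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Den}{Den}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\vol}{vol}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{The exact denominator of Eisenstein classes\\ in Bianchi manifolds at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harder's conjecture predicts that special values of Hecke $L$-functions govern the denominators of the Eisenstein classes of a Bianchi manifold. For trivial coefficients and level one, Berger gave a lower bound at unramified primes larger than $3$ and Branchereau gave an upper bound. We compute the group of periods of the Eisenstein cohomology in degree one, that is, the image of Sczech's cocycle. This determines the lattice of integral Eisenstein classes and the exact denominator, for every imaginary quadratic field and at every prime, including $2$, $3$ and the divisors of the discriminant and of the class number.
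\end{abstract}

\tableofcontents

\section{Introduction}

Let $K\subset\C$ be an imaginary quadratic field of discriminant $D$, with ring of integers $\OO$, class group $\Cl$ of order $h$ and Hilbert class field $H$. Put $\Gamma=\SL_2(\OO)$ and $Y_\Gamma=\Gamma\backslash\HH_3$. Harder \cite{Ha} used Eisenstein series to construct a complement $H^1_{\Eis}(Y_\Gamma;\C)$ of the interior cohomology. It vanishes for $D=-3,-4$ and has dimension $h$ otherwise, so we suppose that $D<-4$.

Let $\Zb\subset\C$ be the ring of all algebraic integers, and let $\chi$ be an unramified Hecke character with $\chi((\alpha))=\alpha^{-2}$. The Eisenstein cohomology has a basis $(E_A)_{A\in\Cl}$ indexed by the cusps, normalized by means of $\chi$ so that its restriction to the boundary is integral; see Section \ref{sec:basis}. We compare the $\Zb$-span $\cL_{\Eis}$ of this basis with the lattice $\cL_0$ of Eisenstein classes whose periods lie in $\Zb$. The denominator is the ideal
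\[
\Den(\cL_{\Eis})=\{\lambda\in\Zb\mid\lambda\cL_{\Eis}\subset\cL_0\}.
\]

The analogous problem for $\SL_2(\Z)$ was solved by Harder; see Bekki and Sakamoto \cite{BS}. For imaginary quadratic fields, Berger \cite{Be} proved in many cases that a normalized value $L(\chi,0)$ divides the denominator of the Eisenstein class of $\chi$ on the adelic space, at unramified primes $p>3$. His introduction describes the earlier work of K\"onig and Feldhusen. Branchereau \cite{Br} proved, for $h=1$ or $D\equiv1\bmod8$, that $\Den(\cL_{\Eis})$ divides an integral normalization of
\[
L(\chi\circ\N_{H/K},0)=\prod_{\varphi\in\widehat{\Cl}}L(\varphi\chi,0).
\]
He deduced the exact denominator away from $2D$ when $h=1$. Integrality results for more general Eisenstein classes can be found in \cite{BCG,KS,Du}.

Our main result describes $\cL_0$ itself. Write $\OO=\Z+\Z z_0$ and put
\[
\Omega=2\pi|\eta(z_0)|^2,\qquad L^{\alg}(\chi,0)=\Omega^{-2}L(\chi,0).
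\]
Let $\Phi\colon\Gamma\to\C$ be one half of the homomorphism that Sczech \cite{Sc1} attaches to the lattice $\OO$. After division by $\Omega^2$ it takes algebraic values, and its Galois conjugates span the Eisenstein cohomology. Its image therefore determines the periods of all Eisenstein classes. Below, $g_2$, $g_3$ and $j$ are the usual invariants and $G_2$ is the Kronecker--Eisenstein series of weight two.

\begin{thm*}[Theorem \ref{thm:periods}]
We have
\[
\Phi(\Gamma)=\Z\,\frac{\sqrt D}{2}G_2(\OO)+\Bigl(\Omega^2\,\Zb\ \cap\ \sqrt D\,\frac{g_3(\OO)}{g_2(\OO)}\,\Q(j(\OO))\Bigr).
\]
\end{thm*}

The first summand is the group of periods on the boundary torus at $\infty$. The second is isomorphic to a fractional ideal of $\Q(j(\OO))$ and involves no $L$-value.

To state the consequence for denominators, let $\Theta\in\overline\Q[\Cl]^\times$ be the element with $\varphi(\Theta)=L^{\alg}(\varphi\chi,0)$ for all $\varphi\in\widehat\Cl$. Let $\fP$ be a prime of $\Zb$ above $p$, with local ring $R$. If $\fP\mid D$, there is a unique class $C_\fP\in\Cl$ whose Artin symbol agrees with complex conjugation on $\OO_H$ modulo $\fP$.

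\begin{thm*}[Theorem \ref{thm:den}]
For every prime $\fP$ we have
\[
\Den(\cL_{\Eis})R=\{\lambda\in R\mid\lambda\,\Theta^{-1}J\subset R[\Cl]\}.
\]
Here $J=R[\Cl]$, unless $\fP\mid D$ and $C_\fP$ is not a square. In that case $J$ is the ideal generated by $\sqrt D$ and the elements $1+\chi(\fb)\N\fb\,[\fb]$, for $\fb$ prime to $p$ with $[\fb]\in C_\fP\Cl^2$.
\end{thm*}

Thus, at all primes if $h$ is odd, and at all unramified primes in general, $\Den(\cL_{\Eis})$ is the common denominator of the $h$ numbers
\[
\frac1h\sum_{\varphi\in\widehat\Cl}\frac{\varphi(A)}{L^{\alg}(\varphi\chi,0)},\qquad A\in\Cl.
\]
Away from $6Dh$ it is the least common multiple of the $h$ values $L^{\alg}(\varphi\chi,0)$. Their product, which is the bound of \cite{Br} at these primes, turns out to be the index of $\cL_0$ in $\cL_{\Eis}$.

We prove both theorems for all the groups $\Gamma(\fd)=\SL(\OO\oplus\fd)$. They occur in the other components of the adelic space, for which integrality is left open in the last remark of \cite{Br}. This gives the equality predicted by Harder, with no excluded prime.

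\begin{cor*}[Corollaries \ref{cor:den} and \ref{cor:one}]
The common denominator of the Eisenstein classes of $\chi$ on the spaces $\Gamma(\fd)\backslash\HH_3$ is the numerator of $L^{\alg}(\chi,0)$. If $h=1$, the Eisenstein class that restricts to the primitive integral class $(dz-d\bar z)/\sqrt D$ has the denominator shown in Table \ref{tab}.
\end{cor*}

\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$D$&$-7$&$-8$&$-11$&$-19$&$-43$&$-67$&$-163$\\\hline
$|\sqrt D\,L^{\alg}(\chi,0)|$&$1/8$&$1/6$&$1/3$&$1$&$6$&$19$&$362$\\\hline
denominator&$1$&$1$&$1$&$1$&$6$&$19$&$362$\\\hline
\end{tabular}
\caption{Denominators over $\Z$ in class number one.}\label{tab}
\end{table}

\begin{rmk}
Our $\cL_{\Eis}$ is the explicit lattice used in \cite[Section 4]{Br}. At primes dividing $D$ it need not be the image of the whole integral boundary cohomology, which is not spanned by $dz$ and $d\bar z$ there. The first theorem gives the denominator of each individual class, so it applies to either normalization. We do not treat non-trivial coefficient systems or higher level.
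\end{rmk}

\paragraph{Outline of the proof.}
The periods are elliptic Dedekind sums, by Sczech \cite{Sc1}, Ito \cite{It1} and Weselmann \cite{Wes}; their rationality over $\Q(j)$ goes back to \cite{It2}. The inclusion $\subset$ in the first theorem sharpens Sczech's integrality theorem. At $2$ it involves a quadratic residue symbol, as in \cite{Sc2,It3}.

For the opposite inclusion we use twisted sums of periods, which are products of two $L$-values, as in \cite{Be}. We show that both values are units by Sinnott's method \cite{Si}. Lamplugh \cite{La} adapted this method to elliptic curves; see also \cite{Ta}. We need it for every $p$ and every $h$, so we give a proof. Hecke operators then carry the result to each component, unless $p=2$ is ramified or split. When $2$ is ramified we conclude by a dimension count. When $2$ splits we use elliptic units and a reciprocity argument of R\'edei type; see \cite{St,KM} for R\'edei reciprocity and its cohomological form.

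\section{CM lattices, Eisenstein series and $L$-functions}

Throughout, $\fP$ is a prime of $\Zb$ above $p$, with local ring $R$ and residue field $k$, and $\fp=\fP\cap\OO$. A subscript $(p)$ denotes the tensor product with $\Z_{(p)}$. A fractional ideal or an element of $K^\times$ is prime to $p$ if it has valuation zero at all primes above $p$. We write $[\fa]$ for the ideal class of $\fa$, and $\sigma_\fa$ for its ray class or its Artin symbol. For the classical facts in Sections \ref{sec:W} and \ref{sec:KE}, see \cite[Chapter II]{dS} and \cite{We}.

\subsection{The period and functions of weight two}\label{sec:W}

A CM lattice is a lattice $L\subset\C$ with $\OO L=L$. Put $\Delta=g_2^3-27g_3^2$. Then $\Delta(\Omega\OO)=\pm1$, and $\Delta(\fa L)/\Delta(L)$ generates $\fa^{-12}\Zb$. The group $\Aut(\C/K)$ acts on CM lattices by $g_i(L^\sigma)=g_i(L)^\sigma$. It is transitive on homothety classes, and $(\fa L)^\sigma=\fa L^\sigma$.

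Let $\cW$ be the $h$-dimensional space of complex functions $w$ on CM lattices with $w(\lambda L)=\lambda^{-2}w(L)$. Define
\[
W_K=\{w\in\cW\mid w(L^\sigma)=w(L)^\sigma\text{ for all }\sigma,L\},\qquad
W=\{w\in W_K\mid w(\Omega\OO)\in\Zb\}.
\]
For $w\in W$ the numbers $w(L)^6/\Delta(L)$ are conjugate, hence all integral. We regard $x\in H$ as the function of weight zero with $x(\fa^{-1})=\sigma_\fa(x)$. Then $W_K=H\cdot g_3/g_2$, and $W$ is an invertible $\OO_H$-module. In particular it is projective of rank $h$ over $\OO$.

Put $(\la\fa\ra w)(L)=w(\fa L)$ and $\bar w(L)=\overline{w(\bar L)}$. We have $\la\fa\ra W=\fa^{-2}W$ and $\overline W=W$. For a fractional ideal $\fd$, the map
\[
\tau_\fd(w)=-\N\fd\,\la\fd\ra\bar w
\]
is an antilinear involution that preserves $\fd^{-1}W$. We set
\[
W_\fd=\{w\in\fd^{-1}W\mid\tau_\fd w=w\}.
\]
Note that $W_{\alpha\fd}=\alpha^{-1}W_\fd$ for $\alpha\in K^\times$.

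\subsection{Kronecker--Eisenstein numbers}\label{sec:KE}

For $i=1,2$ let $G_i(z,L)$ be the value at $s=0$ of $\sum'_{\omega\in L}(z+\omega)^{-i}|z+\omega|^{-s}$. Put $G_2(L)=G_2(0,L)$ and $G=G_2/2\in\cW$. The function $G_1$ is odd. We have the identities
\begin{gather}
\sum_{y\in L'/L}G_1(z+y,L)=G_1(z,L'),\qquad
\sum_{0\ne y\in c^{-1}L/L}\wp(y)=c(c-\bar c)G_2(L),\label{eq:dist}\\
G_1(z+t)-G_1(z)-G_1(t)=\frac12\,\frac{\wp'(z)-\wp'(t)}{\wp(z)-\wp(t)},\label{eq:add}
\end{gather}
for $L\subset L'$ and $0\neq c\in\OO$. The second one shows that $G\in W_K$. Summing \eqref{eq:add} over the translates of $z$ by the multiples of a torsion point $t$ shows that $G_1(t,L)$ is $\Aut(\C/K)$-equivariant.

Let $L=\Omega\fa$ with $\fa$ prime to $p$. Then $j(L)\in R$ and $\Delta(L)\in R^\times$. So $\C/L$ has an equation $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6$ over $R$ with good reduction and invariant differential $dz$. Here $\wp=x+(a_1^2+4a_2)/12$ and $\wp'=2y+a_1x+a_3$. With $G_1^\circ=G_1+a_1/2$, formula \eqref{eq:add} becomes
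\begin{equation}\label{eq:slope}
G_1^\circ(z+t)-G_1^\circ(z)-G_1^\circ(t)=m_t(z),\qquad m_t(z)=\frac{y(z)-y(t)}{x(z)-x(t)}.
\end{equation}

\begin{lem}\label{lem:G1}
Let $t\neq0$ be a point of $\C/L$ of order $N$ prime to $p$. Then $G_1^\circ(t)\in R$. If the reduced equation is defined over $\F_q$, then $t\mapsto G_1^\circ(t)\bmod\fP$ commutes with the $q$-Frobenius. For $p=2$ the class of $a_1$ modulo $2R$ does not depend on $\fa$.
\end{lem}

\begin{proof}
Choose an algebraic point $z$ whose reduction is not a multiple of that of $t$. By \eqref{eq:slope} we have $G_1^\circ(t)=-N^{-1}\sum_{i=0}^{N-1}m_t(z+it)$, which gives the first two assertions. The last follows by applying the first formula of \eqref{eq:dist} to an inclusion of odd index.
\end{proof}

\subsection{The equivariant $L$-value}

We identify $\cW$ with $\C[\Cl]$ by
\[
\wt w=\sum_{[\fa]\in\Cl}\chi(\fa)\,w(\Omega\fa^{-1})\,[\fa].
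\]
Then $\la\fb\ra$ becomes multiplication by $\chi(\fb)[\fb]$. Since $\chi(\fa)$ generates $\fa^{-2}\Zb$, we have $\wt W\subset\Zb[\Cl]$. Replacing $\chi$ by $\varphi\chi$ changes the identification by the automorphism $A\mapsto\varphi(A)A$.

The coefficients of $\wt G$ are the partial $L$-values of $\chi$ at $0$, divided by $\Omega^2$. Hence
\[
\wt G=\Theta,\qquad \varphi(\Theta)=L^{\alg}(\varphi\chi,0).
\]
These values are non-zero because $s=0$ is on the edge of the critical strip. So $\Theta$ is invertible.

\subsection{Non-vanishing modulo $\fP$}\label{sec:nonv}

Fix a prime $\ell\equiv3\bmod4$ that splits in $K$ and does not divide $3ph$, and a prime $\fl\mid\ell$ of $K$. Let $\epsilon$ be the quadratic character modulo $\fl$. Let $\psi$ be a Hecke character with $\psi((\alpha))=\epsilon(\alpha)\alpha^{-1}$. For an ideal $\ff$ divisible by $\fl$, define a function on the ray class group $\Cl_\ff$ by
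\[
g_\ff(\sigma_\fa)=\psi(\fa)\,G_1(\Omega,\Omega\ff\fa^{-1})\qquad(\fa\text{ integral and prime to }\ff).
\]
It is $\Omega^{-1}$ times the partial $L$-value of $\psi$ at $0$. For a character $\nu$ of $\Cl_\ff$, and for $x\in\OO$ prime to $\ff$, we therefore have
\begin{equation}\label{eq:g}
\sum_\sigma\nu(\sigma)g_\ff(\sigma)=\Omega^{-1}L_\ff(\psi\nu,0),\qquad
g_\ff(\sigma_{x\fa})=\epsilon(x)\psi(\fa)G_1(x\Omega,\Omega\ff\fa^{-1}),
\end{equation}
where $L_\ff$ has no Euler factors at $\ff$.

Let $n\ge2$ be a multiple of $h$. We have $\Cl_{\fl^n}=\Xi\times Z_n$, where $\Xi\simeq\Cl_\fl$ has order prime to $\ell$ and $Z_n=(1+\fl)/(1+\fl^n)$ is cyclic. For a faithful character $\theta$ of $Z_n$ and $\delta\in\Xi$, put
\[
X(\delta)=\sum_{x\in Z_n}\theta(x)g_{\fl^n}(\delta x),\qquad
Y(\delta)=\sum_{x\in Z_n}\theta(x)^{-1}g_{\fl^n}(\delta x).
\]
These numbers lie in $R$ by \eqref{eq:g} and Lemma \ref{lem:G1}, because $\sum\theta(x)=0$. With $\Psi(\delta x)=\theta(x)\delta^{-1}$, we obtain elements of $R[\Xi]$:
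\[
X=\sum_\delta X(\delta)\delta^{-1}=\sum_\sigma g_{\fl^n}(\sigma)\Psi(\sigma),\qquad
Y=\sum_\delta Y(\delta)\delta=\sum_\sigma g_{\fl^n}(\sigma)\Psi(\sigma)^{-1}.
\]

\begin{prop}\label{prop:sinnott}
If $n$ is large enough, then for every faithful $\theta$ the elements $X$ and $Y$ are invertible in $R[\Xi]$, and all their coefficients are units.
\end{prop}

\begin{proof}
Let $f\colon\Xi\to k$ be non-zero. We show that $\sum_\delta f(\delta)X(\delta)\ne0$ in $k$ for all large $n$ and all faithful $\theta$. The proposition follows on taking for $f$ the characters of $\Xi$ and the indicator functions of points, and on replacing $\theta$ by $\theta^{-1}$.

Choose an integral ideal $\fa_\delta$ prime to $p\ell$ and $u_\delta\in1+\fl\OO_\fl$ such that $\delta=u_\delta\sigma_{\fa_\delta}$ in every $\Cl_{\fl^n}$. Let $E$ and $E_\delta$ be the reductions of $\C/\Omega\OO$ and $\C/\Omega\fa_\delta^{-1}$. Let $\iota_\delta\colon E[\fl^\infty]\to E_\delta[\fl^\infty]$ be $u_\delta$ times the natural isogeny; it is bijective. Write $\fl^n=(\varpi)$ and let $z_n\in E[\fl^n]$ be the reduction of $\Omega/\varpi$. By \eqref{eq:g}, our sum is $\varpi^{-1}\sum_{x\in Z_n}\theta(x)F(x)$, where
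\[
F(x)=\sum_\delta f'(\delta)\,G_1^\circ(\iota_\delta(xz_n)),\qquad f'(\delta)=f(\delta)\psi(\fa_\delta).
\]

Let $\F_q$ contain $\mu_\ell$ and the values of $f'$, and be a field of definition for the reduced equations, the isogenies, the action of $\OO$ and the points of $E[\fl]$. Frobenius acts on $E[\fl^\infty]$ by some $\alpha\in1+\ell\Z_\ell$, and $F(x)^q=F(\alpha x)$ by Lemma \ref{lem:G1}. So if the sum vanishes for $\theta$, it vanishes for all $\theta^{q^i}$. Let $\ell^r$ exactly divide $q-1$ and let $n\geq2r$. The $\theta^{q^i}$ are all the characters that agree with $\theta$ on the subgroup of order $\ell^r$. Fourier inversion gives
\[
\sum_{i\bmod\ell^r}\zeta^iF\bigl(x(1+i\ell^{n-r})\bigr)=0\quad(x\in Z_n),\qquad\zeta=\theta(1+\ell^{n-r}).
\]
Put $t=\ell^{n-r}z_n$ and $\mathcal R_\delta=\sum_{i=1}^{\ell^r-1}\zeta^im_{\iota_\delta(it)}$. This is a rational function on $E_\delta$ with a pole at $-\iota_\delta(t)$. Taking $x\equiv1\bmod\ell^r$ and using \eqref{eq:slope}, we find that
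\begin{equation}\label{eq:const}
\sum_\delta f'(\delta)\mathcal R_\delta(\iota_\delta z)=c(\zeta,t)\qquad\text{for all }z\in z_n+E[\fl^{n-r}],
\end{equation}
with a constant depending only on $\zeta$ and $t$.

Suppose that this happens for infinitely many $n$. We may assume that $\zeta$ and $t$ are fixed. Put $\iota=(\iota_\delta)_\delta$, and let $B\subset\prod E_\delta$ be the Zariski closure of $\iota(E[\fl^\infty])$. It is an abelian subvariety, since $E[\fl^\infty]$ is divisible. Let $B'\subset B$ be the closure of the union of the images of the cosets in \eqref{eq:const}. The closed sets $\{b\in B\mid b+\iota(E[\fl^m])\subset B'\}$ are non-empty and decrease with $m$. They have a common point, so $B'=B$. Hence $\sum f'(\delta)\mathcal R_\delta\circ\mathrm{pr}_\delta$ is constant on $B$.

The polar locus of $\mathcal R_\delta\circ\mathrm{pr}_\delta$ is a non-empty union of cosets of $B_\delta=(\ker\mathrm{pr}_\delta|_B)^0_{\rm red}$. The poles must cancel, so $B_\delta=B_{\delta'}$ for some $\delta\ne\delta'$. Then $\mathrm{pr}_\delta$ and $\mathrm{pr}_{\delta'}$ differ by a quasi-isogeny. Thus some $\beta\in\mathrm{End}(E)\otimes\Q$ acts on the line $V_\fl E\subset V_\ell E$ by $u_{\delta'}/u_\delta$. The commutator of $\beta$ with an element of $K$ kills this line, hence is zero. It follows that $\beta\in K$, also when $E$ is supersingular.

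The ideal $\fc=\beta\fa_{\delta'}\fa_\delta^{-1}$ now has class $\delta'/\delta$ in every $\Cl_{\fl^n}$. So $\fc^{|\Xi|}$ has a generator congruent to $\pm1$ modulo every $\fl^n$. This forces $\fc=\OO$ and $\delta=\delta'$, a contradiction.
\end{proof}

\section{Eisenstein cohomology}

\subsection{Eisenstein forms and their Fourier expansion}

Write the points of $\HH_3$ as $z+jv$. For $g\in\SL_2(\C)$ with bottom row $(c,d)$, and with $w=cz+d$, we have
\[
\omega_s(c,d):=g^*(v^sdz)=v^s\,\frac{\bar w^2\,dz-\bar c^2v^2\,d\bar z+2\bar w\bar cv\,dv}{(|w|^2+|cv|^2)^{2+s}}.
\]
Let $M\subset K^2$ be an $\OO$-lattice of row vectors, with determinant ideal $\fd$ and stabilizer $\Gamma_M\subset\SL_2(K)$. As in \cite{It1,Br}, we define by analytic continuation
\[
\Eh_M(L)=\frac12\sideset{}{'}\sum_{(c,d)\in LM}\omega_s(c,d)\Big|_{s=0}.
\]
We regard $\Eh_M$ as a $1$-form with values in $\cW$. It satisfies
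\begin{equation}\label{eq:equiv}
g^*\Eh_M=\det(g)\Eh_{Mg}\qquad(g\in\GL_2(K)).
\end{equation}
By Steinitz's theorem, two lattices with the same determinant are equivalent under $\SL_2(K)$. It is thus enough to consider lattices $\fa\oplus\fb$. The following expansion is Ito's \cite{It1} when $\fa=\fb$. Put $\mathbf e(z)=\exp(2\pi i(z+\bar z))$ and $\sqrt D=i\sqrt{|D|}$.

\begin{prop}\label{prop:fourier}
Let $M=\fa\oplus\fb$. The form $\Eh_M$ has a primitive $\cH_M$ whose values are fixed by $\tau_\fd$, and which tends as $v\to\infty$ to
\[
I_M(z)=z\,\la\fb\ra G-\frac{\N\fa}{\N\fb}\,\bar z\,\la\fa\ra G.
\]
\end{prop}

\begin{proof}
We first evaluate at $L=\OO$. The terms with $c=0$ give $G(\fb)dz$. For $c\ne0$ we apply Poisson summation to $d\in\fb$. The lattice $\fb$ has covolume $\N\fb\sqrt{|D|}/2$, and its dual for $\mathbf e(\xi w)$ is $\fb^{-1}/\sqrt D$. Put $t=|c|v$ and $\rho=4\pi|\xi|t$. The Fourier transform of $f(w)=(|w|^2+t^2)^{-2-s}$ is
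\[
\frac{2\pi}{\Gamma(2+s)}\Bigl(\frac{2\pi|\xi|}t\Bigr)^{1+s}K_{1+s}(\rho)\quad(\xi\neq0),\qquad \frac{\pi}{(1+s)t^{2+2s}}\quad(\xi=0).
\]
Those of $\bar wf$ and $\bar w^2f$ follow by differentiation, and vanish at $\xi=0$. This gives the analytic continuation. It also shows that the $dv$-component decays exponentially as $v\to\infty$, locally uniformly in $s$.

At $s=0$ the three transforms are $\pi t^{-2}\rho K_1(\rho)$, $-4\pi^2i\xi K_0(\rho)$ and $-\pi(\xi/\bar\xi)\rho K_1(\rho)$. Since $(\rho K_1)'=-\rho K_0$, the term indexed by $(c,\xi)$ is the differential of $i\rho K_1(\rho)\mathbf e(\xi cz)/(2c\bar\xi)$. For $\xi=0$ we use Kronecker's functional equation
\[
\frac{\pi}{\vol(\fa)}\sideset{}{'}\sum_{c\in\fa}\frac{\bar c}{c}\,|c|^{-2s}\Big|_{s=0}=G_2(\fa).
\]
Writing $\xi=m/\sqrt D$, we obtain the primitive
\[
\cH_M(\OO)=G(\fb)z-\frac{\N\fa}{\N\fb}G(\fa)\bar z+\frac1{2\N\fb}\sum_{\substack{c\in\fa,\ m\in\fb^{-1}\\cm\ne0}}\frac{\rho K_1(\rho)}{c\bar m}\,\mathbf e\Bigl(\frac{cmz}{\sqrt D}\Bigr),
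\]
and we put $\cH_M(\fc)=\cH_{\fc M}(\OO)$. Conjugate this formula, change the sign of $c$ and exchange $c$ with $m$. As $G(\fa^{-1})=\N\fa^2\,\overline{G(\fa)}$, the result is $\overline{\cH_M(\OO)}=-\N\fd^{-1}\cH_{\fd^{-1}M}(\OO)$. Applied to $\bar\fd\bar\fc M$ in place of $M$, this says that $(\tau_\fd\cH_M)(\fc)=\cH_M(\fc)$.
\end{proof}

\subsection{The basis attached to the cusps}\label{sec:basis}

The content of a non-zero vector of $K^2$ is the smallest fractional ideal $\fc$ such that the vector lies in $\fc M$. For $A=[\fa]$, let $E_A$ be the value at $s=0$ of
\[
\tfrac12\,\chi(\fa)\N\fa^{-s}\sum_{(c,d)\text{ of content }\fa^{-1}}\omega_s(c,d).
\]
Sorting the vectors of $\fa^{-1}M$ by content, as in \cite{Br}, gives
\begin{equation}\label{eq:factor}
\wt{\Eh_M}=\Theta\cdot\sum_{A\in\Cl}E_A\,A.
\end{equation}
The same identity with the parameter $s$ shows that $E_A$ is well defined, because $\Theta$ is invertible. These forms are a basis of the Eisenstein cohomology of $\Gamma_M$. For $M=\OO^2$ they are the forms $E_{\chi,\fa^{-1}}$ of \cite{Br}, normalized so that the one attached to $\infty$ restricts there to $dz-d\bar z$. By \eqref{eq:factor}, the Eisenstein classes are the images of $\Eh_M$ under the linear forms on $\cW$.

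\subsection{Periods and Dedekind sums}

Define a homomorphism $\Phi_M\colon\Gamma_M\to\cW$ and its image by
\[
\Phi_M(\gamma)=\int_u^{\gamma u}\Eh_M,\qquad P_\fd=\Phi_M(\Gamma_M).
\]
By \eqref{eq:equiv}, the group $P_\fd$ depends only on $\fd$, and $P_{\alpha\fd}=\alpha^{-1}P_\fd$. It is fixed pointwise by $\tau_\fd$.

Let $M=\fa\oplus\fb$. Then $\Gamma_M$ consists of the matrices $\mat abcd$ of determinant one with $a,d\in\OO$, $b\in\fa^{-1}\fb$ and $c\in\fa\fb^{-1}$. Put $n(b)=\mat1b01$ and $n^-(c)=\mat10c1$. We have
\[
\Phi_M(n(b))=I_M(b),\qquad\Phi_M(n^-(c))=I_{\fb\oplus\fa}(-c)=I_M(\bar c\,\N\fb/\N\fa).
\]
So the two unipotent subgroups have the same image $U_M=I_M(\fa^{-1}\fb)$.

The conductor of $t\in K$ is the ideal $\ff=(\OO+t\fa\fb^{-1})^{-1}$. We define the Dedekind sum
\[
S_M(t)\colon L\longmapsto\frac12\sum_{x\in\fa L/\ff\fa L}G_1(x,\ff\fa L)\,G_1(tx,\fb L).
\]
It lies in $W_K$ by the equivariance of $G_1$.

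\begin{prop}\label{prop:sczech}
If $\gamma=\mat abcd\in\Gamma_M$ and $c\neq0$, then
\[
\Phi_M(\gamma)=I_M\Bigl(\frac{a+d}c\Bigr)-S_M\Bigl(\frac ac\Bigr).
\]
In particular $P_\fd\subset W_K$. If $t$ and $t'$ have the same conductor $\ff$, then $\N\ff\,(S_M(t)-S_M(t'))\in P_\fd$.
\end{prop}

For $M=\OO^2$ this is Sczech's formula divided by $2$. Thus the map $\Phi$ of the introduction is $\Phi_{\OO^2}$ evaluated at the lattice $\OO$.

\begin{proof}
Let $t$ have conductor $\ff$. Choose $d_t\in\ff\fa\fb^{-1}$ and $b_t\in\ff$ with $td_t-b_t=1$. Then $g_t=\mat t{b_t}1{d_t}$ maps $M$ onto $M'=\ff^{-1}\fb\oplus\ff\fa$ and $\infty$ to $t$. The Fourier expansions for $M$ and $M'$ show that the integral of the Eisenstein series along the line $\{t+jv\mid v>0\}$ converges and is entire in $s$. The term $(c,d)$ contributes zero if $c(ct+d)=0$. Otherwise it contributes
\[
\frac{\Gamma(1+s/2)^2}{\Gamma(2+s)}\cdot\frac1{c(ct+d)\,|c(ct+d)|^s}.
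\]
Grouping the terms by $c$ modulo $\ff\fa L$, we see that the integral at $s=0$ is $S_M(t)$.

Now let $g=\mat abcd$ be $\gamma$ or $g_t$. The function $\cH_M\circ g-\cH_{Mg}$ is constant by \eqref{eq:equiv}. Evaluate it at $-d/c+jv$, whose image is $a/c+j/(|c|^2v)$, and let $v\to\infty$. We get
\[
\cH_M\circ g-\cH_{Mg}=I_M(a/c)+I_{Mg}(d/c)-S_M(a/c).
\]
This proves the formula. It also gives
\[
\Phi_M(g_tg_{t'}^{-1})=I_M(t-t')+I_{M'}(d_t-d_{t'})-S_M(t)+S_M(t').
\]
After multiplication by $\N\ff$, the first two terms lie in $U_M$ and $U_{M'}$, hence in $P_\fd$.
\end{proof}

\begin{lem}\label{lem:hecke}
For every prime ideal $\fq$ we have $(1+\tau_{\fq\fd})P_\fd=(1+\N\fq\la\fq\ra)P_\fd\subset P_{\fq\fd}$.
\end{lem}

\begin{proof}
The equality holds because $\tau_{\fq\fd}=\N\fq\la\fq\ra\tau_\fd$. Let $M'$ run over the $\N\fq+1$ sublattices with $M/M'\simeq\OO/\fq$. A vector of $M$ lies in all of them if it is in $\fq M$, and in exactly one otherwise. Hence $\sum\Eh_{M'}=(1+\N\fq\la\fq\ra)\Eh_M$. Integrate from $u$ to $\gamma u$. An orbit of $\gamma$ of length $r$ through $M'$ contributes $\Phi_{M'}(\gamma^r)\in P_{\fq\fd}$.
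\end{proof}

\section{Periods of the Eisenstein cohomology}

\begin{thm}\label{thm:periods}
For $M=\fa\oplus\fb$ and $\fd=\fa\fb$ we have
\[
P_\fd=W_\fd+U_M.
\]
Consequently, the Eisenstein class attached to a linear form on $\cW$ is integral if and only if the form takes integral values on $W_\fd$ and on $U_M$.
\end{thm}

For $M=\OO^2$ we have $U_M=\Z\sqrt D\,G$, and evaluation at $\OO$ gives the first theorem of the introduction. We prove the equality after localizing at $p$. A diagonal matrix multiplies the three groups by the same scalar. So in this section $\fa$, $\fb$ and $\fd$ are prime to $p$.

\subsection{The upper bound}

\begin{lem}\label{lem:gauss}
Let $t$ have conductor $\ff$ prime to $p$, and let $u\in\OO$ be prime to $\ff$. If $p$ is odd, then $S_M(t)\in W_{(p)}$. If $p=2$, the class of $S_M(ut)-S_M(t)$ in $W_K/W_{(2)}$ is zero when the Jacobi symbol $(\frac u\ff)$ is $1$. When the symbol is $-1$, it is an element $\kappa$ independent of $t$ and $u$.
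\end{lem}

\begin{proof}
A class in $W_K/W_{(p)}$ is determined by its values at $L=\Omega\OO$ modulo $R$, for all $\fP\mid p$. For odd $p$ we apply Lemma \ref{lem:G1}.

For $p=2$, let $\Sigma$ represent the non-zero elements of $\fa L/\ff\fa L$ up to sign, and put $\Sigma'=\Sigma\cap(-u\Sigma)$. By Gauss's lemma $(\frac u\ff)=(-1)^{|\Sigma'|}$. All the values of $G_1$ below lie in $a_1/2+R$. Modulo $R$, the difference of the two Dedekind sums is therefore
\[
\sum_{x\in\Sigma}G_1(x)\bigl(G_1(utx)-G_1(tx)\bigr)\equiv\frac{a_1}2\sum_{x\in\Sigma}\bigl(G_1(utx)-G_1(tx)\bigr)=-a_1\sum_{x\in\Sigma'}G_1(tx)\equiv|\Sigma'|\,\frac{a_1^2}2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:upper}
We have $P_\fd\subset(W_\fd+U_M)_{(p)}$.
\end{prop}

\begin{proof}
As $P_\fd$ and $U_M$ are fixed by $\tau_\fd$, it suffices to show that the induced homomorphism $\Phi'\colon\Gamma_M\to W_K/(W+U_M)_{(p)}$ vanishes. It kills the matrices $n(b)$ and $n^-(c)$.

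Let $\gamma\in\Gamma_M$ have first column $(a,c)$, and take $c_0\in\fa\fb^{-1}$ prime to $p$. The lower left entry of $n^-(c_0)n(x)\gamma$ is $c+c_0(a+xc)$. It is prime to $p$ for a suitable $x$, by the Chinese remainder theorem. We may thus suppose that $c$ is prime to $p$. Then $\Phi'(\gamma)$ is the class of $-S_M(a/c)$ by Proposition \ref{prop:sczech}. This is zero for odd $p$.

Let $p=2$. Comparing $\gamma$ with $n^-(c)$, we see that $\Phi'(\gamma)$ is $0$ or the image of $-\kappa$, according as $(\frac a{c\fb\fa^{-1}})$ is $1$ or $-1$. It remains to show that $\kappa$ maps to zero. Choose $a\in\OO$ prime to $2$ such that $K(\sqrt a)/K$ is ramified above $2$. By class field theory there is $u\in\OO$ prime to $2$ with $u\equiv1\bmod a$ and $(\frac au)=-1$. Choose $\gamma\in\Gamma_M$ with first column $(a,c)$ and $c$ prime to $2$. The matrix $n^-(c(u-1)/a)\gamma$ has first column $(a,cu)$. It has the same image as $\gamma$ under $\Phi'$ and the opposite symbol. So $\kappa$ maps to zero.
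\end{proof}

\subsection{The lower bound}

Put $Q_\fd=(P_\fd)_{(p)}\cap W_{(p)}$. To complete the proof of Theorem \ref{thm:periods} we must show that
\begin{equation}\label{eq:goal}
Q_\fd=(W_\fd)_{(p)}.
\end{equation}
Let $V_\fd\subset k[\Cl]$ be the $k$-span of the reduction of $\wt Q_\fd$. It depends only on $[\fd]$.

We use the notation of Section \ref{sec:nonv}. If $\OO/\fp=\F_2$, the reduction of $\psi$ on ideals prime to $2\ell$ is a character of $\Cl$. After twisting by its Teichm\"uller lift, we assume in that case that $\psi\equiv1\bmod\fP$. We may take $\chi=\psi^2$. We fix $n$ and $\theta$ such that Proposition \ref{prop:sinnott} holds at $\fP$ and at $\overline\fP$. The image of $\sigma\in\Cl_\ff$ in $\Cl$ is written $[\sigma]$.

Let $\ff$ be a principal ideal prime to $p$ and divisible by $\fl$. Let $\fc,\fe$ be integral ideals prime to $p\ff$. The lattice $M=\fc^{-1}\oplus\ff\fc^{-1}\fe^{-1}$ has determinant in the class $[\fc^2\fe]^{-1}$, and every $t\in\OO$ prime to $\ff$ has conductor $\ff$. When $S_M(t)$ is evaluated at $\Omega\fa^{-1}$, with $\fa$ integral and prime to $p\ff$, the sum runs over the points $x\Omega$ with $x\in\OO/\ff$. By \eqref{eq:g}, the terms with $x$ prime to $\ff$ contribute
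\begin{equation}\label{eq:conv}
\epsilon(t)\,\psi(\fc^2\fe)^{-1}\sum_{\sigma\in\Cl_\ff}g_\ff(\sigma\sigma_\fc)\,g_\ff(\sigma\sigma_{t\fc\fe})\,[\sigma]
\end{equation}
to $\wt{S_M(t)}$.

\begin{lem}\label{lem:products}
Let $\beta,\beta'\in\Xi$ with $[\beta\beta']=[\fd]^{-1}$. Then $V_\fd$ contains
\[
\Pi(\beta,\beta')=\sum_{\delta\in\Xi}X(\delta\beta)Y(\delta\beta')\,[\delta].
\]
\end{lem}

\begin{proof}
Take $\ff=\fl^n$, $\sigma_\fc=\beta$ and $\sigma_{\fc\fe}=\beta'$. Let $t$ run over representatives of $Z_n$. They are squares modulo $\ff$, so $S_M(t)-S_M(1)\in Q_{\det M}$ by Proposition \ref{prop:sczech} and Lemma \ref{lem:gauss}. Hence $\sum_t\theta(t)^{-1}\wt{S_M(t)}$ reduces to an element of $V_\fd$. The terms with $x\in\fl$ depend only on $t$ modulo $\fl^{n-1}$, so they cancel. By \eqref{eq:conv}, the others add up to a unit times $\Pi(\beta,\beta')$.
\end{proof}

\begin{prop}\label{prop:lower}
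We have $\sum_{[\fd]}V_\fd=k[\Cl]$, and $w\mapsto\wt w$ induces $W\otimes_\OO R\simeq R[\Cl]$. Moreover
\[
(1+\tau_\fd)W_{(p)}\subset Q_\fd,
\]
unless $p=2$ splits in $K$. In particular \eqref{eq:goal} holds if $p$ is odd or inert.
\end{prop}

\begin{proof}
As $X$ and $Y$ are invertible, the translates of each of the functions $X(\cdot)$ and $Y(\cdot)$ span all functions $\Xi\to k$. So the $\Pi(\beta,\beta')$ span $k[\Cl]$. The map $W\otimes_\OO k\to k[\Cl]$ is then surjective, hence bijective. By Nakayama's lemma, applied for all $\fP\mid p$, we get the isomorphism and the equality $\sum_{\fd'}\OO Q_{\fd'}=W_{(p)}$.

Fix $\fd'$, and consider the $\pi\in K^\times$ prime to $p$ such that $\fq=\pi\fd\fd'^{-1}$ is a prime ideal. We have $Q_{\fq^{-1}\fd}=\pi Q_{\fd'}$, so $(1+\tau_\fd)(\pi Q_{\fd'})\subset Q_\fd$ by Lemma \ref{lem:hecke}. By Dirichlet's theorem these $\pi$ meet every class of $(\OO/p)^\times$. The units generate $\OO/p$ additively unless $\OO/p\simeq\F_2\times\F_2$. Apart from this case the $\pi$ span $\OO_{(p)}$ over $\Z_{(p)}$, and the inclusion follows.

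If $p$ is odd or inert, there is $x\in\OO_{(p)}$ with $x+\bar x=1$. Every $w\in W_\fd$ then equals $(1+\tau_\fd)(xw)$.
\end{proof}

The two remaining cases rest on the following observation. For $r\in k[\Xi]$, let $r_\delta$ denote the coefficient of $\delta$.

\begin{lem}\label{lem:alt}
Suppose that $\OO/\fp=\F_2$. Let $\phi$ be a linear form on $k[\Cl]$ that kills $V_\fd$, and let $e\in\Xi$ satisfy $[e]=[\fd]^{-1}$. Put
\[
B(r,s)=\sum_{\delta\in\Xi}\phi([\delta])\,r_{\delta^{-1}}\,s_{\delta e}.
\]
Then the bilinear form $(r,s)\mapsto B(rX,sY)$ on $k[\Xi]$ is alternating.
\end{lem}

\begin{proof}
For $\alpha,\beta\in\Xi$ we have $B(\beta X,\alpha Y)=\phi(\Pi(\beta,e/\alpha))$. This vanishes for $\alpha=\beta$ by Lemma \ref{lem:products}. In general, choose a prime $\fq\nmid2\ell$ in the class $[\beta/\alpha]$. Then $\Pi(\beta,e/\alpha)\in V_{\fq^{-1}\fd}$. Since $\N\fq\,\chi(\fq)\equiv1$, Lemma \ref{lem:hecke} shows that $V_\fd$ contains
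\[
(1+[\fq])\,\Pi(\beta,e/\alpha)=\Pi(\beta,e/\alpha)+\Pi(\alpha,e/\beta).
\]
So the matrix of the form is symmetric with zero diagonal.
\end{proof}

\subsection{The prime $2$ when it is ramified}

\begin{prop}\label{prop:ram}
Let $p=2$ be ramified in $K$. Then \eqref{eq:goal} holds, and $V_\fd$ is the kernel of $1+\tau_\fd$ on $W\otimes_\OO k=k[\Cl]$.
\end{prop}

\begin{proof}
The map $\tau_\fd$ is semilinear for the involution $\iota_\fd\colon x\mapsto\la\fd\ra\bar x$ of $H$. As $[\fd]$ varies, $\iota_\fd$ runs once over $\Gal(H/\Q)\smallsetminus\Gal(H/K)$. The ring $\OO_H$ acts on the $h$ coordinate lines of $k[\Cl]$ through the $h$ homomorphisms $\OO_H\to k$, and $\tau_\fd$ permutes these lines. Let $f_\fd$ be the number of fixed lines. The inertia groups at $2$ have order two and are not contained in $\Gal(H/K)$. So each line is fixed for exactly one class $[\fd]$, and $\sum f_\fd=h$. On $k[\Cl]$, the kernel of $1+\tau_\fd$ has dimension $(h+f_\fd)/2$ and contains $V_\fd$. The image has dimension $(h-f_\fd)/2$.

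Put $\rho=Y/X\in k[\Xi]$ and choose $\delta_0$ with $\rho_{\delta_0}\neq0$. Let $\phi$ kill $V_\fd$. By Lemma \ref{lem:alt} the form $B(r,s\rho)$ is alternating. Its value at $(\delta^{-1},\delta'^{-1})$ is $\phi([\delta])\rho_{\delta\delta'e}$, and $e$ can be any lift of $[\fd]^{-1}$. It follows that
\[
\phi(A)=\phi(A')\ \text{ if }AA'=[\delta_0][\fd],\qquad\phi(A)=0\ \text{ if }A^2=[\delta_0][\fd].
\]
Thus $\dim V_\fd\ge(h+f'_\fd)/2$, where $f'_\fd$ is the number of square roots of $[\delta_0][\fd]$. Since $\sum f'_\fd=h=\sum f_\fd$, we must have $\dim V_\fd=(h+f_\fd)/2$ for every $\fd$. This is the second assertion. By Proposition \ref{prop:lower}, it implies that the $\F_2$-vector space $Q_\fd/(1+\tau_\fd)W_{(2)}$ has dimension at least $f_\fd$.

Let $H'$ be the fixed field of $\iota_\fd$. Then $W_\fd$ is an invertible $\OO_{H'}$-module, and $(W_\fd)_{(2)}/(1+\tau_\fd)W_{(2)}$ is killed by $\Tr_{H/H'}\OO_H$. It is therefore killed by $2$ and supported at the primes above $2$ that ramify in $H/H'$. These primes are unramified over $\Q$, and their residue degrees add up to $f_\fd$. Hence
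\begin{equation}\label{eq:tate}
\dim_{\F_2}(W_\fd)_{(2)}/(1+\tau_\fd)W_{(2)}\le f_\fd,
\end{equation}
and \eqref{eq:goal} follows.
\end{proof}

\subsection{The prime $2$ when it splits}

Let $2\OO=\fp\bar\fp$ and $\ff=\fl^n$. As $\psi\bar\psi=\N^{-1}$, we also have $\bar\psi\equiv1\bmod\fP$.

Call a prime ideal $\fq=(\pi)$ \emph{admissible} if $\pi\equiv1\bmod8\fl$ and the class of $\fq$ in $\Cl_\ff$, which lies in $Z_n$, is non-trivial. The character $\lambda$ of $K(\sqrt\pi)/K$ then has conductor $\fq$. Put
\[
X^\pm=\sum_{\sigma\in\Cl_{\ff\fq},\ \lambda(\sigma)=\pm1}g_{\ff\fq}(\sigma)\Psi(\sigma).
\]
Define $Y^\pm$ in the same way with $\Psi^{-1}$ in place of $\Psi$. Define $X'$ and $X'^\pm$ like $X$ and $X^\pm$, with $\overline{g(\sigma)}$ in place of $g(\sigma)$. All these elements lie in $R[\Xi]$, for the same reason as $X$. The element $X'$ is invertible by Proposition \ref{prop:sinnott} at $\overline\fP$.

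By \eqref{eq:g} we have $X^++X^-=(1-\psi(\fq)\theta(\fq))X$, and the scalar factor is a unit. The same holds for $Y$ and $X'$, with $\theta^{-1}$ and $\bar\psi$ respectively. So we can define in $R[\Xi]$
\[
x=\frac{X^-}{X^++X^-},\qquad y=\frac{Y^-}{Y^++Y^-},\qquad x'=\frac{X'^-}{X'^++X'^-}.
\]
Periods will give information on $x+y$, and reciprocity on $x+x'$. The functional equation links the two.

\begin{lem}\label{lem:fe}
The image of $y+x'$ in $k[\Xi]$ lies in $k$.
\end{lem}

\begin{proof}
Let $\varphi$ be a complex character of $\Xi$. The Hecke character $\mu=\psi\cdot(\varphi\circ\Psi)^{-1}$ has conductor $\ff$. By \eqref{eq:g},
\[
\varphi(1-2y)=\frac{L(\mu\lambda,0)}{(1-\mu(\fq))L(\mu,0)},\qquad
\varphi(1-2x')=\frac{L(\bar\mu\lambda,0)}{(1-\bar\mu(\fq))L(\bar\mu,0)}.
\]
The point $s=0$ is central, so $L(\mu,0)=\mathrm w(\mu)L(\bar\mu,0)$ with the root number $\mathrm w(\mu)$, and likewise for $\mu\lambda$. The conductors are coprime, so $\mathrm w(\mu\lambda)=\mathrm w(\mu)\mathrm w(\lambda)\lambda(\ff)\mu(\fq)/|\mu(\fq)|$; see \cite[Section 2.3]{Be}. The quotient of the two displayed numbers thus depends on $\varphi$ only through $\mu(\fq)=\psi(\fq)\theta(\fq)^{-1}$, which is independent of $\varphi$. Hence $1-2y=s(1-2x')$ for a scalar $s$. The coefficient of the identity shows that $s\in1+2R$, and the lemma follows.
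\end{proof}

\begin{lem}\label{lem:redei}
Let $f_0$ be a non-zero linear form on $k[\Xi]$ with $f_0(1)=0$. There is an admissible prime $\fq$ such that $f_0(x+x')\ne0$.
\end{lem}

\begin{proof}
Let $F=K(\ff)$ be the ray class field, and let $\mathcal G_F\subset\mathcal G_K$ be the absolute Galois groups.

\emph{Step 1: elliptic units modulo $4$.} Fix an integer $c$ prime to $6$ with $c\equiv1\bmod\ell$ and $\theta(c)\neq1$. By \cite[Proposition 1.3]{Ka}, every elliptic curve $E$ over a scheme carries a canonical function $\vartheta$ with divisor $c^2(0)-E[c]$. It is compatible with base change and with norms along isogenies of degree prime to $c$. On $\C/L$ its logarithmic derivative is $c^2G_1(z)-cG_1(cz)$.

Let $\ff'$ be $\ff$ or $\ff\fq$, with $\fq\nmid c$ admissible, and put $u_{\ff'}=\vartheta(1,\ff')$. This element of $K(\ff')$ is a unit outside $\ff'$. By complex multiplication $\sigma_\fa u_{\ff'}=\vartheta(\Omega,\Omega\ff'\fa^{-1})$. Norm compatibility gives
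\begin{equation}\label{eq:norm}
\N_{K(\ff\fq)/F}\,u_{\ff\fq}=u_\ff/\sigma_\fq^{-1}u_\ff.
\end{equation}

For a unit $u$ at the primes above $\fp$, put $\partial u=(\sigma_\fp(u)/u^2-1)/2\bmod\fP$. Let $\fa$ be prime to $2\ff'$, $L=\Omega\ff'\fa^{-1}$ and $u=\vartheta(\Omega,L)$. Then $\sigma_\fp u=\vartheta(\Omega,L)\vartheta(\Omega+z_\fp,L)$, where $z_\fp$ is the non-zero point of $\fp^{-1}L/L$. The reduction is ordinary, so $a_1$ is a unit and $z_\fp$ is the point of order two of the formal group. Its parameter $t$ satisfies $2t-a_1t^2+O(t^3)=0$, whence $t/2\equiv a_1^{-1}\bmod\fP$. The expansion of $\vartheta(\Omega+\cdot\,,L)/\vartheta(\Omega,L)$ in this parameter has integral coefficients, and its linear coefficient is the logarithmic derivative. Since $\psi\equiv1$, we obtain
\begin{equation}\label{eq:partial}
\partial(\sigma u_{\ff'})\equiv a_1^{-1}\bigl(c^2g_{\ff'}(\sigma)-c\,g_{\ff'}(\sigma\sigma_{(c)})\bigr)\bmod\fP.
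\end{equation}
Here $a_1\bmod\fP$ is independent of $\sigma$ and $\ff'$, by Lemma \ref{lem:G1}. The same argument applies at $\overline\fP$. After identifying its residue field with $k$ by complex conjugation, it gives the corresponding formula with $\bar g$.

\emph{Step 2: local pairings.} Let $T$ and $T'$ be $k[\Xi]$, with $\mathcal G_K$ acting by $\Psi$ and $\Psi^{-1}$ respectively. For $u\in F^\times$, let $a(u)\in H^1(K,T)$ and $b(u)\in H^1(K,T')$ be the corestrictions of its Kummer class in $H^1(F,\F_2)$. We use the same notation locally, for $u\in(F\otimes K_v)^\times$. Multiplication $T\times T'\to k[\Xi]$, the cup product and the local invariant define pairings $\la\ ,\ \ra_v$ with values in $k[\Xi]$.

In an unramified extension of $\Q_2$, the Hilbert symbol of $1+2\alpha$ and $1+2\beta$ is $(-1)^{\Tr(\alpha\beta)}$; see \cite{Has}. Moreover $\partial(1+2\alpha)=\alpha^2$. So for units $u,u'$, the sum of their additive Hilbert symbols at the primes of $F$ above $\fp$ is $\sum_{\sigma\in\Cl_\ff}\partial(\sigma u)\partial(\sigma u')$. The projection formula now gives
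\begin{equation}\label{eq:pairing}
\la a(u),b(u')\ra_\fp=\Bigl(\sum_\sigma\partial(\sigma u)\Psi(\sigma)\Bigr)\Bigl(\sum_\sigma\partial(\sigma u')\Psi(\sigma)^{-1}\Bigr).
\end{equation}

Let $a$ and $b$ be cocycles representing $a(u_\ff)$ and $b(u_\ff)$. By \eqref{eq:partial} and \eqref{eq:pairing}, the element $C=\la a,b\ra_\fp$ is a non-zero scalar multiple of $XY$. So it is invertible. Fix $\sigma_0$ in a wild inertia group at $\fl$ that maps to a generator of $Z_n$. It acts on $T$ and $T'$ by distinct scalars, both different from $1$. We choose $b$ so that $b(\sigma_0)=0$. Wild inertia is a pro-$\ell$ group without invariants in $T'$, so $H^1(K_\fl,T')=0$. At $v\nmid2\fl$ both classes are unramified. The sum of the invariants is zero, and we conclude that
\[
\la a,b\ra_\fp=\la a,b\ra_{\bar\fp}=C,\qquad\la a,b\ra_v=0\quad(v\nmid2).
\]

\emph{Step 3: the choice of $\fq$.} Put $f(r)=f_0(r/C)$. Since $f(C)=0$, the class of $f(a\cup b)$ in $H^2(K,k)=\mathrm{Br}(K)[2]\otimes k$ has trivial invariants. So $f(a\cup b)=d\xi$ for a continuous cochain $\xi\colon\mathcal G_K\to k$.

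The $k$-span of $(a,b)(\mathcal G_F)$ in $T\oplus T'$ is stable under $\mathcal G_K$. The action of $\sigma_0$ shows that it is a sum $I\oplus I'$ of two ideals. The image of $a$ in $H^1(K,T/I)$ comes from $H^1(\Gal(F/K),T/I)$. This group is zero, since a central element acts by a scalar different from $1$. Thus $C\in I$ and $I=T$. Likewise $I'=T'$. As $f\ne0$, there are $g,g'\in\mathcal G_F$ with
\[
\xi(gg')+\xi(g'g)=f\bigl(a(g)b(g')+a(g')b(g)\bigr)\neq0.
\]
The commutator $\gamma=(g'g)^{-1}gg'$ satisfies $b(\gamma)=0$. Hence $\xi(\sigma\gamma)=\xi(\sigma)+\xi(\gamma)$ for all $\sigma$, and $\xi(\gamma)\neq0$. So one element $\sigma_1$ of $\{\sigma_0,\sigma_0\gamma\}$ satisfies
\[
\xi(\sigma_1)\neq0,\qquad b(\sigma_1)=0.
\]

Let $F'\supset F$ be a finite Galois extension of $K$ through whose group $a$, $b$ and $\xi$ factor. Let $\fm$ be the product of $8c\fl$ and the primes other than $\fl$ that ramify in $F'$. Since $\fl^2\nmid\fm$, the element $\sigma_1$ is trivial on $K(\fm)$. By Chebotarev's theorem there is a prime $\fq\nmid\ell\fm$ with Frobenius $\sigma_1$ in $F'K(\fm)$. Then $\fq=(\pi)$ with $\pi\equiv1\bmod\fm$. This prime is admissible, and all primes dividing $\fm$ split in $K(\sqrt\pi)$.

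\emph{Step 4: reciprocity.} Let $\lambda_+\colon\mathcal G_K\to\F_2$ be $\lambda$ written additively. Let $\mathcal G_K$ act on $T_\varepsilon=T\otimes k[\varepsilon]/(\varepsilon^2)$ by $\Psi\cdot(1+\varepsilon\lambda_+)$. Let $u$ be the norm of $u_{\ff\fq}$ to $F(\sqrt\pi)$, and corestrict its Kummer class to $H^1(K,T_\varepsilon)$. By \eqref{eq:norm}, the image of this class in $H^1(K,T)$ is $(1-\theta(\fq))a(u_\ff)$. After division by this scalar it is represented by a cocycle $a+\varepsilon\dot a$, unramified outside $2\fl\fq$. The cocycle condition says that $d\dot a=\lambda_+\cup a$.

At $\fp$, the element $u$ has two components $u^\pm\in(F\otimes K_\fp)^\times$, and the corestriction is $a(u^+)+(1+\varepsilon)a(u^-)$. So $a$ and $\dot a$ have the local classes $a(u^+u^-)$ and $a(u^-)$, up to the same scalar. Since $\lambda((c))=1$, formula \eqref{eq:partial} shows that the sums $\sum_\sigma\partial(\sigma u^\pm)\Psi(\sigma)$ are $X^\pm$, up to a common non-zero scalar. By \eqref{eq:pairing} and its analogue at $\bar\fp$,
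\[
\la\dot a,b\ra_\fp=xC,\qquad\la\dot a,b\ra_{\bar\fp}=x'C.
\]

The cochain $f(\dot a\cup b)+\lambda_+\cup\xi$ is a $2$-cocycle with values in $k$. We compute its invariants.
\begin{itemize}
\item At $v\nmid\fm\fq$ it is unramified, so the invariant is zero.
\item At $v\mid\fm$ the character $\lambda_+$ vanishes, so the invariant is $f(\la\dot a,b\ra_v)$. For $v\nmid2$ this is zero, as in Step 2. At $\fp$ and $\bar\fp$ it is $f_0(x)$ and $f_0(x')$.
\item On the decomposition group at $\fq$ with Frobenius $\sigma_1$, the cocycle $b$ vanishes and $\xi$ is an unramified homomorphism. As $\pi$ is a uniformizer, the invariant is $\xi(\sigma_1)$.
\end{itemize}
The invariants add up to zero. Hence $f_0(x+x')=\xi(\sigma_1)\ne0$.
\end{proof}

\begin{prop}
If $p=2$ splits in $K$, then \eqref{eq:goal} holds.
\end{prop}

\begin{proof}
The $\Z$-module $W_\fd$ has rank $h$. So if $V_\fd=k[\Cl]$, then $Q_\fd$ surjects onto $W_\fd/2W_\fd$ and we are done. Suppose instead that some $\phi\ne0$ kills $V_\fd$, and let $e$ and $B$ be as in Lemma \ref{lem:alt}. Put $f_0(r)=B(X,rY)$. We have $f_0(1)=0$. Also $f_0\neq0$, because $Y$ is invertible and every $X(\delta)$ is a unit. By Lemmas \ref{lem:fe} and \ref{lem:redei} there is an admissible $\fq$ with
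\[
f_0(x+y)\neq0.
\]

We apply \eqref{eq:conv} with the modulus $\ff\fq$, with $\fc=\OO$, and with $\fe$ such that $\sigma_\fe=e$ in $\Cl_\ff$ and $\lambda(\fe)=1$. Let $t$ run over the classes in $(\OO/\ff\fq)^\times$ that are $1$ modulo $\fl$ and non-squares modulo $\fq$. They all have the same Jacobi symbol. As in Lemma \ref{lem:products}, the sum $\sum_t\theta(t)^{-1}\wt{S_M(t)}$ therefore reduces to an element of $V_\fd$.

The terms whose index lies in $\fl$ cancel. Those whose index lies in $\fq\smallsetminus\fl$ depend only on $t$ modulo $\ff$. After pairing opposite indices, Lemma \ref{lem:G1} shows that they contribute $(\N\fq-1)/2$ times an element of $\frac12R[\Cl]$. This reduces to zero because $\N\fq\equiv1\bmod8$. The other terms are given by \eqref{eq:conv}. Applying $\phi$, we get
\[
B(X^+,Y^-)+B(X^-,Y^+)=0.
\]
Divide by the two Euler factors and use Lemma \ref{lem:alt}:
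\[
0=B((1+x)X,yY)+B(xX,(1+y)Y)=B(X,yY)+B(xX,Y)=f_0(x+y).
\]
This is a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:periods}.

\section{Denominators of the Eisenstein cohomology}

\subsection{The exact denominator}

Let $M=\OO\oplus\fd$ with $\fd$ arbitrary, so that $\Gamma_M=\Gamma(\fd)$. Let $\chi$ be any unramified character with $\chi((\alpha))=\alpha^{-2}$. For $t\in\fd$ we have
\begin{equation}\label{eq:bdry}
\Theta^{-1}\wt{I_M(t)}=t\chi(\fd)[\fd]-\bar t/\N\fd\ \in\ \fd^{-1}\Zb[\Cl].
\end{equation}
Accordingly we put $\cL_{\Eis}(\fd)=\bigoplus_A\fd\,\Zb\,E_A$, and define its denominator as in the introduction. We call $\fP$ \emph{special} for $\fd$ if $\fP\mid D$ and $C_\fP[\fd]\notin\Cl^2$.

\begin{thm}\label{thm:den}
The ideal $J$ of $R[\Cl]$ generated by $\fd\,\wt W_\fd$ is the unit ideal if $\fP$ is not special for $\fd$. Otherwise it is generated by $\sqrt D$ and the elements $1+\chi(\fb)\N\fb\,[\fb]$, for $\fb$ prime to $p$ with $[\fb]\in C_\fP[\fd]\Cl^2$. In both cases
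\[
\Den(\cL_{\Eis}(\fd))R=\{\lambda\in R\mid\lambda\,\Theta^{-1}J\subset R[\Cl]\}.
\]
\end{thm}

\begin{proof}
By \eqref{eq:factor}, the periods of $\sum E_AA$ form the group $\Theta^{-1}\wt P_\fd$. The last formula therefore follows from Theorem \ref{thm:periods} and \eqref{eq:bdry}.

The ideal $J$ depends only on $[\fd]$, so we take $\fd$ prime to $p$. For $w\in W_{(p)}$ we have
\begin{equation}\label{eq:different}
(1+\tau_\fd)(z_0w)-\bar z_0(1+\tau_\fd)w=\sqrt D\,w.
\end{equation}
By Proposition \ref{prop:lower} this gives $\sqrt D\in J$, which settles the case $\fP\nmid D$.

Let $\fP\mid D$ and $R'=R/\sqrt DR$. Conjugation is trivial on $\OO/\sqrt D\OO$, so $\tau_\fd$ acts $R'$-linearly on $W\otimes_\OO R'=R'[\Cl]$. For the same reason, the element $A^\sharp=\chi(\fa)\N\fa\,[\fa]$ of $R'[\Cl]$, with $\fa$ prime to $p$, depends only on $A=[\fa]$. Multiplication by $A^\sharp$ is the operator $\N\fa\la\fa\ra$, which is inverted under conjugation by $\tau_\OO$.

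An element $x\in\OO_H$ acts on the line $R'[\fa]$ by $\sigma_\fa(x)$, and on $\tau_\OO(1)$ by $\bar x$. So $\tau_\OO(1)=\varepsilon C_\fP^\sharp$ for some $\varepsilon\in R'$. It follows that
\[
\tau_\fd(A^\sharp)=\varepsilon\,(C_\fP[\fd]A^{-1})^\sharp\qquad\text{for all }A\text{ and }\fd.
\]
The linear form $\nu$ with $\nu(A^\sharp)=1$ for all $A$ satisfies $\nu\circ\tau_{\fd'}=\varepsilon\nu$ for every $\fd'$. By Proposition \ref{prop:lower} it takes a unit value on some $W_{\fd'}$. Hence $\varepsilon=1$.

Suppose that $C_\fP[\fd]=A^2$. If $p$ is odd, then $J$ contains a lift of the unit $(1+\tau_\fd)A^\sharp=2A^\sharp$. If $p=2$, then $A\in V_\fd$ by Proposition \ref{prop:ram}. In both cases $J$ is the unit ideal.

Suppose that $C_\fP[\fd]$ is not a square. Then $(W_\fd)_{(p)}=(1+\tau_\fd)W_{(p)}$. This is clear for odd $p$, and for $p=2$ it is \eqref{eq:tate} with $f_\fd=0$. So modulo $\sqrt D$ the ideal $J$ is generated by the elements $A^\sharp+(C_\fP[\fd]A^{-1})^\sharp$. Dividing by the units $A^\sharp$ gives the result.
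\end{proof}

\subsection{Relation to the bounds of Berger and Branchereau}

The Eisenstein class of $\chi$ on $\Gamma(\fd)\backslash\HH_3$ is $E_\chi=\sum_AE_A$. Let $\Den_\fd(E_\chi)$ be the ideal of those $\lambda\in\Zb$ for which $\lambda\fd E_\chi$ is integral. Let $v_\fP$ be a valuation at $\fP$.

\begin{cor}\label{cor:den}
\begin{enumerate}
\item We have $\bigcap_\fd\Den_\fd(E_\chi)=\Zb\cap L^{\alg}(\chi,0)\Zb$. Each $\Den_\fd(E_\chi)$ equals this ideal at every prime that is not special for $\fd$.
\item If $\fP\nmid h$ is not special for $\fd$, the valuation of $\Den(\cL_{\Eis}(\fd))$ is the largest of $0$ and the numbers $v_\fP(L^{\alg}(\varphi\chi,0))$, $\varphi\in\widehat\Cl$.
\item If $\fP\nmid6D$, then $\cL_0\otimes R\subset\cL_{\Eis}\otimes R$, and this inclusion has determinant $\prod_\varphi L^{\alg}(\varphi\chi,0)$.
\end{enumerate}
\end{cor}

\begin{proof}
The periods of $E_\chi$ are the images of $\Theta^{-1}\wt P_\fd$ under the augmentation. So $\Den_\fd(E_\chi)R$ consists of the $\lambda\in R$ that multiply the augmentation of $J$ into $L^{\alg}(\chi,0)R$. Every $\fP$ is non-special for some $\fd$, and (1) follows. If $\fP\nmid h$, the characters identify $R[\Cl]$ with $R^h$, which gives (2).

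If $\fP\nmid6D$, choose $c$ in \eqref{eq:dist} with $c(c-\bar c)$ prime to $p$. This shows that $G\in W_{(p)}$. By Theorem \ref{thm:periods} and \eqref{eq:different}, the $R$-span of $\wt P_\OO$ is then $R[\Cl]$. So the coefficients of $\Theta\sum E_AA$ form a basis of $\cL_0\otimes R$. Multiplication by $\Theta$ has determinant $\prod\varphi(\Theta)$, and (3) follows.
\end{proof}

Part (1) is the equality corresponding to Berger's lower bound, for unramified $\chi$ and trivial coefficients. By (2) and (3), Branchereau's bound is attained at $\fP\nmid6Dh$ exactly when $\fP$ divides at most one of the $h$ values $L^{\alg}(\varphi\chi,0)$.

\begin{cor}\label{cor:one}
Suppose that $h=1$. Then $r=|\sqrt D\,L^{\alg}(\chi,0)|$ is rational, and the periods of $E_\chi/\sqrt D$ on $Y_\Gamma$ form the group $\Z+r^{-1}\Z$. The denominator of this class is the numerator of $r$.
\end{cor}

\begin{proof}
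Write $W_\OO=\Z w_0$. No prime is special, so $\wt w_0$ is a unit by Theorem \ref{thm:den}. Its sixth power lies in $H=K$, hence $|\wt w_0|=1$. The element $\sqrt D\,G$ of $W_K$ is fixed by $\tau_\OO$. It is thus a rational multiple of $w_0$, and the factor is $\pm r$. Now divide $P_\OO=\Z w_0+\Z\sqrt D\,G$ by $\sqrt D\,G$.
\end{proof}

For $h=1$ and any CM lattice $L$ we have $r=\frac12|\sqrt D\,G_2(L)|\,|\Delta(L)|^{-1/6}$. The values of $G_2$, $g_2$ and $g_3$ listed in \cite[Tables 1 and 2]{Br} then give Table \ref{tab}.

\begin{thebibliography}{BCG}
\bibitem[BS]{BS} H. Bekki and R. Sakamoto, \emph{Harder's denominator problem for $\SL_2(\Z)$ and its applications}, arXiv:2403.05800.
\bibitem[Be]{Be} T. Berger, \emph{Denominators of Eisenstein cohomology classes for $\GL_2$ over imaginary quadratic fields}, Manuscripta Math. 125 (2008), 427--470.
\bibitem[BCG]{BCG} N. Bergeron, P. Charollois and L. E. Garc\'ia, \emph{Eisenstein cohomology classes for $\GL_N$ over imaginary quadratic fields}, arXiv:2107.01992.
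\bibitem[Br]{Br} R. Branchereau, \emph{An upper bound on the denominator of Eisenstein classes in Bianchi manifolds}, Ann. Inst. Fourier, doi:10.5802/aif.3671. References are to arXiv:2305.11341.
\bibitem[dS]{dS} E. de Shalit, \emph{Iwasawa theory of elliptic curves with complex multiplication}, Academic Press, 1987.
\bibitem[Du]{Du} Z. Du, \emph{Algebraic Eisenstein classes for $\GL_n$ with applications to the Bianchi case}, arXiv:2610.08375.
\bibitem[Ha]{Ha} G. Harder, \emph{Eisenstein cohomology of arithmetic groups. The case $\GL_2$}, Invent. Math. 89 (1987), 37--118.
\bibitem[Has]{Has} H. Hasse, \emph{Bericht \"uber neuere Untersuchungen und Probleme aus der Theorie der algebraischen Zahlk\"orper, Teil II: Reziprozit\"atsgesetz}, Teubner, 1930.
\bibitem[It1]{It1} H. Ito, \emph{A function on the upper half space which is analogous to the imaginary part of $\log\eta(z)$}, J. Reine Angew. Math. 373 (1987), 148--165.
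\bibitem[It2]{It2} H. Ito, \emph{On a property of elliptic Dedekind sums}, J. Number Theory 27 (1987), 17--21.
\bibitem[It3]{It3} H. Ito, \emph{Dedekind sums and quadratic residue symbols}, Nagoya Math. J. 118 (1990), 35--43.
\bibitem[Ka]{Ka} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004), 117--290.
\bibitem[KM]{KM} D. Kim and M. Morishita, \emph{Triple symbols in arithmetic}, arXiv:2407.02063.
\bibitem[KS]{KS} G. Kings and J. Sprang, \emph{Eisenstein--Kronecker classes, integrality of critical values of Hecke $L$-functions and $p$-adic interpolation}, Ann. of Math. 202 (2025).
\bibitem[La]{La} J. Lamplugh, \emph{An analogue of the Washington--Sinnott theorem for elliptic curves with complex multiplication I}, J. London Math. Soc. 91 (2015), 609--642.
\bibitem[Sc1]{Sc1} R. Sczech, \emph{Dedekindsummen mit elliptischen Funktionen}, Invent. Math. 76 (1984), 523--551.
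\bibitem[Sc2]{Sc2} R. Sczech, \emph{Dedekind sums and power residue symbols}, Compositio Math. 59 (1986), 89--112.
\bibitem[Si]{Si} W. Sinnott, \emph{On a theorem of L. Washington}, Ast\'erisque 147--148 (1987), 209--224.
\bibitem[St]{St} P. Stevenhagen, \emph{Redei reciprocity, governing fields, and negative Pell}, arXiv:1806.06250.
\bibitem[Ta]{Ta} T. Tanaka, \emph{Remarks on non-vanishing modulo $p$ of Hecke $L$-values for imaginary quadratic fields}, arXiv:2611.39345.
\bibitem[We]{We} A. Weil, \emph{Elliptic functions according to Eisenstein and Kronecker}, Springer, 1976.
\bibitem[Wes]{Wes} U. Weselmann, \emph{Eisensteinkohomologie und Dedekindsummen f\"ur $\GL_2$ \"uber imagin\"ar-quadratischen Zahlk\"orpern}, J. Reine Angew. Math. 389 (1988), 90--121.
\end{thebibliography}
\end{document}
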